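\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
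\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\GIO}{\mathbf{GIO}(\cC)}
\newcommand{\GIOP}{\mathbf{GIO}^{+}(\cC)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title{Inverse Optimization with Constrained Costs:\\ Closed-form Solutions and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Lee and Terekhov solved the generalized inverse linear optimization problem in closed form, for any norm, when the cost vector is unrestricted and there is one feasible observation. We remove both restrictions. If the cost must lie in a polyhedral cone whose constraints have rank $k$, and $\nu$ of the observations are infeasible, then an optimal cost combines at most $k+\nu+1$ constraint normals, with determinants as coefficients. We also determine how much work any method requires. For every fixed cone of dimension at least two and every $\nu$, a forward problem with $m$ constraints in $n$ variables needs $\Theta(m^{\min\{k+\nu+1,\lfloor n/2\rfloor\}})$ evaluations of the norm in the worst case. This bound is unconditional. For the $p$-norms, $1<p<\infty$, we classify the families of cones on which the single-observation problem is solvable in polynomial time, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$. The closed form also extends the coefficient of complementarity to constrained models.
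\end{abstract}

\section{Introduction}

Inverse linear optimization estimates the cost vector of a linear program from observed decisions \citep{Ahuja01,Chan25}. Observations are seldom exactly optimal, so one minimizes a measure of the error in the fit. For one feasible observation and an unrestricted cost, \citet[Theorem~1]{Chan19} showed that this nonconvex problem has a closed-form solution under any norm: compare $m$ ratios, one for each constraint, and return the normal of the best constraint.

In applications the cost is usually restricted. Some coefficients are nonnegative or zero, some ratios are known, or the cost is a weighted sum of given objectives. Both case studies of \citet{Chan19} are of this kind, and those authors point out that their formula then need not apply. They also leave multiple and infeasible observations open.

The closest later work is that of \citet{Babier21}, whose model allows arbitrary data and a set of admissible costs. For unrestricted costs they obtain analytic solutions in special cases, such as feasible data or one infeasible point, and they solve the decision-space model through $m$ convex problems. Their general method for the absolute duality gap decomposes the normalization constraint. It takes $2n$ linear programs when the cost is normalized in the $\infty$-norm and may take exponentially many otherwise. \citet{Ahmadi26} use a similar enumeration of facets for a pooled model, and note that it no longer applies under sign restrictions on the cost. Hardness results are known for other inverse models \citep{Aswani18,Buchheim25}, and for maximizing a norm over a polytope \citep{Mangasarian86,Knauer15}. To our knowledge, it was not known what replaces the closed form under a given set of cost restrictions, or which restrictions make the problem hard.

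In this paper, we answer both questions. Two integers govern the answers: the rank $k$ of the restrictions on the cost, and the number $\nu$ of infeasible observations. Proofs are collected in the Appendix. Our contributions are the following.

\begin{enumerate}
\item We give a closed-form solution for every polyhedral cone of costs, every finite data set and every norm (Theorem~\ref{thm:closed}). The theorem of \citet{Chan19} is the case of one observation with $k=\nu=0$.

\item We show that, for every cone of dimension at least two, the number of norm evaluations needed is of exact order $m^{\min\{k+\nu+1,\lfloor n/2\rfloor\}}$ (Theorem~\ref{thm:oracle}). The lower bound holds for randomized algorithms and uses no complexity assumption.

\item We show that every cone of dimension at least two and large rank is also hard for the usual norms (Theorem~\ref{thm:hard}). This gives a complete classification of the tractable families of cones (Corollary~\ref{cor:dichotomy}). Nonnegative costs, or the weighting of just two objectives, already make the Euclidean problem NP-hard.

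\item We define a goodness-of-fit metric for constrained models that lies in $[0,1]$ and is quasiconvex in the observation (Proposition~\ref{prop:rho}).
\end{enumerate}

The closed form follows from the classical extreme-ray argument behind Fourier--Motzkin elimination. Most of the work lies in the lower bounds.

\section{Inverse Linear Optimization with a Cost Cone}

In this section, we state the model, solve it in closed form, and discuss two variants and an example.

\subsection{Preliminaries}

The forward problem minimizes $\bc'\bx$ over $\bX=\{\bx\in\R^n \mid \bA\bx\ge\bb\}$. We assume that $\bX$ is full-dimensional and that the rows $\ba_i$, $i\in I=\{1,\dots,m\}$, are nonzero. Admissible costs form a polyhedral cone
\[
\cC=\{\bc\in\R^n \mid \bG\bc\ge\bzero\},\qquad \bG\in\R^{r\times n},\qquad k=k(\cC)=\rank\bG .
\]
An equation is written as two inequalities. The number $k$ is the codimension of the largest subspace contained in $\cC$, so it depends only on $\cC$.

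The observations $\bx^1,\dots,\bx^Q\in\R^n$ are arbitrary. Their slack vectors are $\bs^q=\bA\bx^q-\bb$, and $\nu$ is the number of observations outside $\bX$. Error is measured in a norm $\|\cdot\|_L$ with dual norm $\|\cdot\|_D$. We write $\bv(\bc)$ for an element of $\arg\max\{\bc'\bv \mid \|\bv\|_L=1\}$, selected from that set by a fixed rule. The model of \citet{Chan19}, in the form given by \citet{Babier21}, is
\begin{equation}\label{eq:gio}
\begin{aligned}
\GIO:\quad \underset{\by,\bc,\beps^1,\dots,\beps^Q}{\text{minimize}}\quad & \sum_{q=1}^Q\|\beps^q\|_L\\
\text{subject to}\quad & \bA'\by=\bc,\quad \by\ge\bzero,\\
& \bc'(\bx^q-\beps^q)=\bb'\by,\quad q=1,\dots,Q,\\
& \|\bc\|_1=1,\quad \bc\in\cC .
\end{aligned}
\end{equation}
An infeasible problem has value $+\infty$.

\subsection{Characterizing an optimal solution to $\GIO$}

Let $\bT$ be the matrix formed by the rows of $\bG\bA'$ and the slack vectors of the infeasible observations. Choose $h\le k+\nu$ rows $H$ of $\bT$ and a set $S\subseteq I$ of $h+1$ columns, and define $\by\in\R^m$ by
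\begin{equation}\label{eq:minors}
y_i=\bigl|\det \bT_{H,\,S\setminus\{i\}}\bigr| \quad (i\in S),\qquad y_i=0\quad (i\notin S).
\end{equation}
An empty determinant equals 1, so $h=0$ gives the unit vectors. We call $\by$ a \emph{candidate} if $\bT_H\by=\bzero$ and $\bA'\by\in\cC\setminus\{\bzero\}$. The set $\cY$ of candidates does not depend on the norm, and it has at most $\sum_{h\le k+\nu}\binom{m}{h+1}\binom{r+\nu}{h}$ elements. Finally, let
\[
\Phi(\by)=\sum_{q=1}^Q|\by'\bs^q| .
\]

\begin{theorem}\label{thm:closed}
$\GIO$ is feasible if and only if $\cY\ne\emptyset$. In that case, let $\hat\by$ minimize $\Phi(\by)/\|\bA'\by\|_D$ over $\cY$, and put $\hat\bc=\bA'\hat\by$. Then
\begin{equation}\label{eq:closed}
\by^*=\frac{\hat\by}{\|\hat\bc\|_1},\qquad \bc^*=\frac{\hat\bc}{\|\hat\bc\|_1},\qquad
\beps^{q*}=\frac{\hat\by'\bs^q}{\|\hat\bc\|_D}\,\bv(\hat\bc)\quad(q=1,\dots,Q)
\end{equation}
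is an optimal solution, with value $\Phi(\hat\by)/\|\hat\bc\|_D$. In particular, $\bc^*$ is a nonnegative combination of at most $k+\nu+1$ of the vectors $\ba_i$.
\end{theorem}

\begin{remark}
Suppose the data are feasible. With no restriction, the candidate costs are $\ba_1,\dots,\ba_m$, as in \citet{Chan19}. With one restriction $\bg'\bc\ge0$, they are, up to scaling, the normals $\ba_i$ that satisfy it and the nonzero vectors $|\bg'\ba_j|\,\ba_i+|\bg'\ba_i|\,\ba_j$ with $\bg'\ba_i>0>\bg'\ba_j$.
\end{remark}

Geometrically, for one feasible observation, $\GIO$ measures the distance to the boundary of $\bX+\cC^*$, where $\cC^*$ is the dual cone. The candidates supply an inequality description of this larger polyhedron.

\subsection{Variants of $\GIO$}

\subsubsection{Absolute duality gap}
If $\|\cdot\|_L=\|\cdot\|_\infty$, then $\|\bc\|_D=\|\bc\|_1=1$, and $\GIO$ minimizes $\sum_q|\bc'\bx^q-\bb'\by|$. Theorem~\ref{thm:closed} therefore also solves the absolute duality gap model.

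\subsubsection{Primal feasibility}
Let $\GIOP$ be model~\eqref{eq:gio} with the additional constraints $\bx^q-\beps^q\in\bX$, which make the perturbed observations optimal for the forward problem. In the setting of \citet{Chan19} these constraints hold automatically at an optimum. Here they do not, but a short list of costs still suffices. Let $\cY_0$ be the set of candidates obtained with $\bT=\bG\bA'$, and let
\[
\bX_{\by}=\{\bx\in\bX \mid \ba_i'\bx=b_i \text{ whenever } y_i>0\}.
\]

\begin{proposition}\label{prop:primal}
The optimal value of $\GIOP$ is the minimum of $\sum_q\min_{\bx\in\bX_{\by}}\|\bx^q-\bx\|_L$ over all $\by\in\cY_0$ with $\bX_{\by}\neq\emptyset$. For a minimizer $\by$, the cost $\bA'\by/\|\bA'\by\|_1$ is optimal.
\end{proposition}

\begin{example}
Take the polygon of Example~1 in \citet{Chan19}. Its normals are $(2,5)$, $(2,-3)$, $(2,1)$ and $(-2,-1)$, with $\bb=(10,-6,4,-10)$. The observation $(2.5,3)$ has slacks $(10,2,4,2)$. Use the Euclidean norm and require $c_2\ge0$. The candidate costs are
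\[
\ba_1,\qquad \ba_3,\qquad 3\ba_1+5\ba_2,\qquad \ba_1+5\ba_4,\qquad \ba_2+3\ba_3,
\]
with ratios $10/\sqrt{29}$, $4/\sqrt5$, $5/2$, $5/2$ and $7/4$. The last ratio is the smallest, so $\GIO$ returns $\bc^*=(1,0)$, which is not a constraint normal. The perturbed point $(0.75,3)$ lies outside $\bX$. Model $\GIOP$ returns the cost $\ba_3/3$ and the point $(0.9,2.2)$, with error $4/\sqrt5$.
\end{example}

\section{Optimality of the Closed Form}

Each independent restriction and each infeasible observation can multiply the number of candidates by a factor of order $m$. We now ask whether this growth is necessary. If $\dim\cC\le1$, there are at most two normalized costs, and each can be evaluated by convex programming. We show that there is no other exceptional cone.

\subsection{Arbitrary norms}

Like the formula of \citet{Chan19}, formula~\eqref{eq:closed} treats the norm as a black box. Consider any algorithm that knows $\bA$, $\bb$, $\cC$ and the observations and may compute freely with them, but learns about the norm only through \emph{evaluations}. An evaluation returns one of $\|\bz\|_L$, $\|\bz\|_D$ or $\bv(\bz)$ for a nonzero vector $\bz$. The algorithm chooses its evaluations adaptively.

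\begin{theorem}\label{thm:oracle}
Fix a polyhedral cone $\cC\subseteq\R^n$ with $\dim\cC\ge2$ and an integer $\nu\ge0$, and let
\[
t=\min\{k+\nu+1,\ \lfloor n/2\rfloor\}.
\]
Consider the instances of $\GIO$ with at most $m$ constraints and at most $\nu$ infeasible observations.
\begin{enumerate}
\item Every instance can be solved with $O(m^t)$ evaluations. The constant depends only on $\cC$ and $\nu$.
\item For every $m\ge4t$ there is an instance with the following property. Any randomized algorithm that returns an optimal cost with probability at least $1/2$ for every norm needs at least $\frac12\lfloor m/(2t)\rfloor^t-1$ evaluations in the worst case.
\end{enumerate}
\end{theorem}

When $n\ge2(k+\nu+1)$, comparing the ratios in Theorem~\ref{thm:closed} is therefore optimal up to a constant factor. In this range the proof also gives instances whose only optimal $\by$ has exactly $k+\nu+1$ nonzero entries. When $n$ is smaller, the list of candidates can be pruned to $O(m^{\lfloor n/2\rfloor})$ before the norm is consulted, and no further.

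\subsection{$p$-norms}

A particular norm might allow a shortcut that a black box does not. We therefore turn to $\|\cdot\|_L=\|\cdot\|_p$, where $p$ is a fixed rational number or $\infty$. All data are now rational. To solve a problem in polynomial time means to approximate its value in time polynomial in the input size and the number of digits requested.

An instance of $t$-\textsc{Sum} consists of integers $w_{j,d}$ for $1\le j\le t$ and $0\le d<N$. It is \emph{solvable} if $\sum_jw_{j,d_j}=0$ for some $d_1,\dots,d_t$. The next result embeds this problem in any prescribed cone of sufficient rank.

\begin{theorem}\label{thm:hard}
Let a rational polyhedral cone $\cC$ with $\dim\cC\ge2$ and an instance of $t$-\textsc{Sum} with $2t+3\le k(\cC)$ be given. Each of the following can be constructed in polynomial time, with a single observation that is interior to $\bX$.
\begin{enumerate}
\item For $1<p<\infty$: a rational $\gamma>0$ and an instance of $\GIO$ with $m\le2tN$, whose value is at most $1-\gamma$ in the solvable case and at least $1+\gamma$ otherwise.
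\item For $1\le p\le\infty$ and an integer $\Lambda\geq1$ given in binary: a rational $\gamma>0$ and an instance of $\GIOP$ with $m\le2tN^2$, whose value is at most $\gamma$ in the solvable case and greater than $\Lambda\gamma$ otherwise.
\end{enumerate}
\end{theorem}

The assumption $\mathrm{FPT}\ne\mathrm{W}[1]$ says that no algorithm detects cliques of size $h$ in time $f(h)$ times a polynomial in the size of the graph, with $f$ computable \citep{Cygan15}. We make no use of the Exponential Time Hypothesis, whose refutation has recently been reported (see \citealp{Fischer26}).

\begin{corollary}\label{cor:dichotomy}
Consider $\GIO$ with $1<p<\infty$, or $\GIOP$ with $1\le p\le\infty$, for one feasible observation.
\begin{enumerate}
\item The problem is NP-hard for the cones $\cC=\R^n_+$, and also for the cones $\cC=\R^2_+\times\{0\}^{n-2}$. In both cases it is NP-hard to approximate $\GIOP$ within a factor $2^{n^a}$, for any fixed $a$.
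\item Assume $\mathrm{FPT}\ne\mathrm{W}[1]$, and let $\cC$ range over a recursively enumerable family of rational polyhedral cones. The problem is solvable in polynomial time if and only if $k(\cC)$ is bounded over the members of dimension at least two.
\end{enumerate}
\end{corollary}

The range of $p$ for $\GIO$ cannot be enlarged unless $\mathrm P=\mathrm{NP}$. For $p=1$, the problem is solved by $2n$ linear programs, and for $p=\infty$ with $\cC\subseteq\R^n_+$ it is a single linear program \citep{Chan19,Babier21}. Without a sign restriction, however, the case $p=\infty$ is hard as well. So is the case of an unrestricted cost with many infeasible observations.

\begin{proposition}\label{prop:gap}
Let $1<p\le\infty$. Then $\GIO$ is NP-hard, and W[1]-hard in the parameter $k+\nu$, in each of the following settings:
\begin{enumerate}
\item $\nu=0$, and $\cC$ fixes $k$ cost coefficients to zero;
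\item $\cC=\R^n$, and there are $\nu$ infeasible observations and one feasible observation.
\end{enumerate}
\end{proposition}

\subsection{Summary}

Table~\ref{tab:summary} compares the upper and lower bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Model & Norm & Upper bound & Lower bound\\
\midrule
$\GIO$ & black box & $O(m^{t})$ evaluations & $\Omega(m^{t})$ for every cone, unconditionally\\
$\GIO$ & $p=1$ & $2n$ linear programs (known) & \\
$\GIO$ & $1<p<\infty$ & $O(m^{k+\nu+1})$ ratios & hard on every family with $k$ unbounded\\
$\GIO$ & $p=\infty$ & $O(m^{k+\nu+1})$ ratios & W[1]-hard in $k$ and in $\nu$\\
$\GIOP$ & $1\le p\le\infty$ & $O(m^{k+1})$ convex programs & hard on every family with $k$ unbounded\\
\bottomrule
\end{tabular}
\caption{Results for cones of dimension at least two, with $t=\min\{k+\nu+1,\lfloor n/2\rfloor\}$. Hardness of a family is meant as in Corollary~\ref{cor:dichotomy}.}
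\label{tab:summary}
\end{table}

\section{Goodness of Fit}

The coefficient of complementarity of \citet{Chan19} compares the optimal error with the average error of the $m$ constraint normals. Under cost restrictions it can be negative, and there may be no admissible normal to average over. The candidates provide a baseline without these defects.

Suppose that $\cY_0\ne\emptyset$. Let $\by^1,\dots,\by^M$ represent its elements up to positive scaling. For an observation $\bx\in\bX$, define
\[
e_l(\bx)=\frac{(\bA\bx-\bb)'\by^l}{\|\bA'\by^l\|_D},\qquad
\rho_{\cC}(\bx)=1-\frac{\min_l e_l(\bx)}{\frac1M\sum_l e_l(\bx)},
\]
with $\rho_\cC(\bx)=1$ if the denominator vanishes. The numerator is the optimal value of $\GIO$. For $\cC=\R^n$, this is the metric $\tilde\rho$ of \citet{Chan19}.

\begin{proposition}\label{prop:rho}
The function $\rho_\cC$ takes values in $[0,1]$ and is quasiconvex on $\bX$. It equals 1 exactly at the points that are optimal for some nonzero cost in $\cC$.
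\end{proposition}

\section{Conclusions and Future Work}

The closed-form solution of generalized inverse linear optimization extends to all polyhedral cost cones and all data sets. Each independent restriction or infeasible observation adds at most one constraint normal to the optimal cost. When the norm is a black box, the resulting number of comparisons is now known up to a constant factor for every cone. For a fixed $p$-norm with $1<p<\infty$, we have classified the tractable families of cones, but we have not determined the best exponent of $m$ in the running time. We have also not treated the relative duality gap or constraints on the perturbations.

\appendix
\section*{Appendix}

\section{Inequalities that Encode Digits}\label{app:digits}

Theorems~\ref{thm:oracle} and~\ref{thm:hard} use one system of at most $2tN$ inequalities with $N^t$ distinguished solutions. It is related to the deformed products of \citet{Amenta99}, whose planar shadows have $\Theta(m^{\lfloor n/2\rfloor})$ vertices, and it was suggested by the reflection formulations of \citet{BenTal01} and \citet{Kaibel11}. Hiding a discrete search in one real parameter is also the idea behind the hardness results of \citet{Pardalos91}, \citet{Disser19} and \citet{Sugishita25}.

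Fix integers $t\ge1$, $N\ge2$ and $1\le\kappa\le t$, and integer weights $w_{j,d}$ with $|w_{j,d}|\le W$, where $W\ge1$. Put $h_j=(3N)^{j-1}$ and $Z=(3N)^t$. Let $\mathcal U_j=\{0\}$ for $j\le\kappa$ and $\mathcal U_j=\{0,h_j\}$ for $j>\kappa$. The variables are $\bxi=(\alpha_1,\beta_1,\dots,\alpha_t,\beta_t,\lambda)$. Write
\[
g_0(z)=z^2,\qquad g_j(z)=z^2+\beta_jz+\alpha_j\quad(1\le j\le t).
\]
For each \emph{stage} $j\in\{1,\dots,t\}$, \emph{digit} $d\in\{0,\dots,N-1\}$ and $u\in\mathcal U_j$, define
\begin{equation}\label{eq:sigma}
\sigma_{j,d,u}(\bxi)=g_j(u+3dh_j)-g_{j-1}(u)+\lambda w_{j,d}.
\end{equation}
These functions are affine in $\bxi$. We abbreviate the index $(j,d,u)$ by $i$.

Let $J=\{1,\dots,\kappa-1\}\cup\{t\}$. The $\kappa+1$ variables $\alpha_t$ and $\beta_j$, $j\in J$, are \emph{visible}, and all others are \emph{hidden}. A vector $\by\ge\bzero$ is \emph{balanced} if every hidden variable has coefficient zero in $\sum_iy_i\sigma_i$. For $j<t$, the coefficient of $\alpha_j$ is the total of $\by$ on stage $j$ minus its total on stage $j+1$. A balanced vector thus has the same total on every stage, which we call its \emph{mass}. For a digit vector $\bd=(d_1,\dots,d_t)$, write $w(\bd)=\sum_jw_{j,d_j}$.

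\begin{lemma}\label{lem:digits}
\hfill
\begin{enumerate}
\item If $\by$ is balanced with mass 1, there are $z_j\in[0,Z]$ and $\Gamma\ge0$ such that, identically in $\bxi$,
\begin{equation}\label{eq:identity}
\sum_iy_i\sigma_i(\bxi)=\alpha_t+\sum_{j\in J}(\beta_jz_j+z_j^2)+\Gamma .
\end{equation}
If $w(\bd)\neq0$ for every $\bd$, then $\Gamma\ge1/(2W)$.
\item A balanced vector of mass 1 that uses only the digit $d_j$ at each stage $j$ exists if and only if $w(\bd)=0$. It is then unique, has $\Gamma=0$, and is denoted by $\by^{\bd}$.
\item For every $\bd$ there is a point $\bxi^{\bd}$ with $\lambda=0$ at which $\sigma_{j,d,u}=0$ for $d=d_j$ and $\sigma_{j,d,u}\ge3$ for $d\ne d_j$. If $\kappa=1$, then $\|\bxi^{\bd}\|_\infty\le Z^2$.
\item At the point with $\alpha_j=jM$ and $\beta_j=\lambda=0$ for all $j$, every $\sigma_i$ is at least $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Regard $\by$ on stage $j$ as the distribution of a random pair $(D_j,U_j)$. Put $V_j=U_j+3D_jh_j\in[0,h_{j+1}]$ and $z_j=\E V_j$. The coefficient of $\beta_t$ is $z_t$, and that of $\beta_j$ for $j<t$ is $z_j-\E U_{j+1}$. We have $U_j=0$ for $j\le\kappa$, and balance gives $\E U_j=z_{j-1}$ for $j>\kappa$. The constant term is therefore
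\[
\sum_j(\E V_j^2-\E U_j^2)=\sum_{j\in J}z_j^2+\Gamma,\qquad \Gamma=\sum_j(\Var V_j-\Var U_j).
\]
This proves~\eqref{eq:identity}. With tildes denoting an independent copy,
\[
\Var V_j-\Var U_j=\tfrac12\E\bigl[(V_j-\tilde V_j)^2-(U_j-\tilde U_j)^2\bigr].
\]
The integrand vanishes if $D_j=\tilde D_j$, and is at least $(2h_j)^2-h_j^2\ge3$ otherwise. Let $d_j$ be a most likely value of $D_j$, and let $\delta_j=\Pr(D_j\ne d_j)$. Then $\Pr(D_j\ne\tilde D_j)\ge\delta_j$, so $\Gamma\ge\sum_j\delta_j\ge0$. The coefficient of $\lambda$ is $\sum_j\E w_{j,D_j}=0$, so $|w(\bd)|\le2W\sum_j\delta_j\le 2W\Gamma$. Since $w(\bd)$ is an integer, the last claim follows.

2. Define recursively
\[
u_j=0\ \ (j\le\kappa),\qquad u_j=z_{j-1}\ \ (j>\kappa),\qquad z_j=u_j+3d_jh_j .
\]
By induction, $0\le u_j\le h_j$. If $D_j=d_j$ at every stage, the hidden $\beta_j$ have zero coefficients exactly when $\E U_j=u_j$ for all $j$. This determines one distribution on each $\mathcal U_j$. The coefficient of $\lambda$ is $w(\bd)$, and $\Gamma=0$ because each $V_j-U_j$ is constant.

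3. With $u_j$ and $z_j$ as in part 2, set $\lambda=0$ and $g_j(z)=(z-z_j)^2+g_{j-1}(u_j)$. Then $g_{j-1}(u)-g_{j-1}(u_j)=(u-u_j)^2$ for $u\in\mathcal U_j$, so
\[
\sigma_{j,d,u}=\bigl(u-u_j+3(d-d_j)h_j\bigr)^2-(u-u_j)^2 .
\]
The claim follows from $|u-u_j|\le h_j$. If $\kappa=1$, then $g_j(z)=(z-z_j)^2$, which gives the bound on $\bxi^{\bd}$.

4. At this point $\sigma_{j,d,u}=M+(u+3dh_j)^2-u^2\ge M$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Fix a feasible pair $(\by,\bc)$. The constraint on $\beps^q$ reads $\bc'\beps^q=\by'\bs^q$. By the definition of the dual norm, $\|\beps^q\|_L\ge|\by'\bs^q|/\|\bc\|_D$, with equality for $\beps^q=(\by'\bs^q/\|\bc\|_D)\bv(\bc)$. This is the hyperplane projection of \citet{Mangasarian99}. Hence $\GIO$ amounts to minimizing the scale-invariant ratio $\Phi(\by)/\|\bA'\by\|_D$ over all $\by\ge\bzero$ with $\bA'\by\in\cC\setminus\{\bzero\}$. Every candidate is such a vector. It remains to show that, for any such vector $\bar\by$, some candidate has a ratio that is no larger.

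For each infeasible observation choose $\tau_q\in\{-1,1\}$ with $\tau_q\bar\by'\bs^q\ge0$, and consider the pointed polyhedral cone
\[
Y_\tau=\{\by\ge\bzero \mid \bG\bA'\by\ge\bzero,\ \ \tau_q\by'\bs^q\ge0\text{ for all infeasible }\bx^q\}.
\]
Feasible observations have $\bs^q\ge\bzero$, so $\Phi$ is linear and nonnegative on $Y_\tau$. Write $\bar\by=\sum_l\by^l$, where each $\by^l$ generates an extreme ray of $Y_\tau$. At least one $\bA'\by^l$ is nonzero. Let $\mu$ be the least ratio among these terms. Then
\[
\Phi(\bar\by)=\sum_l\Phi(\by^l)\ge\mu\sum_l\|\bA'\by^l\|_D\ge\mu\|\bA'\bar\by\|_D .
\]

Let $\by$ be a term attaining $\mu$, and let $S$ be its support. Take the rows of $\bT$ that vanish at $\by$ and restrict them to the columns $S$. Their kernel is spanned by $\by_S$: otherwise $\by$ could be moved within $Y_\tau$ in two opposite directions not parallel to $\by$. Choose $h=|S|-1$ of these rows, forming $H$, that are linearly independent on $S$. Then $h\le\rank\bT\le k+\nu$. By Cramer's rule, the kernel of $\bT_{H,S}$ is spanned by its vector of signed maximal minors. Since $\by_S>\bzero$, the vector $\by$ is a positive multiple of~\eqref{eq:minors}, which is therefore a candidate.
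\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primal}]
For $\bx\in\bX$ and $\by\ge\bzero$, the equation $(\bA'\by)'\bx=\bb'\by$ holds exactly when $\bx\in\bX_{\by}$. Thus the constraints on $\beps^q$ in $\GIOP$ say that $\bx^q-\beps^q\in\bX_{\by}$. Given a feasible $\bar\by$, decompose it into extreme rays of $\{\by\ge\bzero \mid \bG\bA'\by\ge\bzero\}$. Some term $\by$ has $\bA'\by\ne\bzero$, and by the preceding proof it is a multiple of an element of $\cY_0$. Its support lies in that of $\bar\by$, so $\bX_{\by}\supseteq\bX_{\bar\by}$. The same perturbations are therefore feasible for $\by$ after normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}, part 1]
Theorem~\ref{thm:closed} uses $O(m^{k+\nu+1})$ evaluations. For the other bound, let
\[
\mathcal K=\{(\bA'\by,\bb'\by) \mid \by\ge\bzero\}\subseteq\R^{n+1}.
\]
For an interior point $\bx$ of $\bX$, the function $(\bc,b)\mapsto\bc'\bx-b$ is positive on every generator $(\ba_i,b_i)$. So $\mathcal K$ is the cone over a polytope of dimension at most $n$ with at most $m$ vertices. By the Upper Bound Theorem \citep{McMullen70}, such a polytope has $O(m^{\lfloor n/2\rfloor})$ faces for fixed $n$.

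The ratio to be minimized is $\sum_q|\bc'\bx^q-b|/\|\bc\|_D$, a function of $(\bc,b)\in\mathcal K$. By the decomposition argument of Theorem~\ref{thm:closed}, its minimum is attained on an extreme ray of one of the cones
\[
\{(\bc,b)\in\mathcal K \mid \bG\bc\ge\bzero,\ \ \tau_q(\bc'\bx^q-b)\ge0\text{ for all infeasible }\bx^q\}.
\]
Given such a ray, take the span of the smallest face of $\mathcal K$ containing it, and intersect this span with those of the $r+\nu$ additional hyperplanes that contain the ray. By extremality the intersection is a line, and a line contains at most one ray of $\mathcal K$. Hence there are $O(2^{r+\nu}m^{\lfloor n/2\rfloor})$ rays in all. They do not depend on the norm, and each needs one evaluation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}, part 2]
We build an instance with $N^t$ potentially optimal costs, and then favor one of them by a small change of the norm. The last step is the usual device of hiding a cap from an oracle (see, e.g., \citealp{Brieden01}).

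\emph{Step 1: coordinates.} The cone $\cC$ has faces of every dimension from $n-k$ to $\dim\cC$. Choose a face $F$ of dimension $n_F=\max\{n-k,2\}$, and a vector $\bg$ such that $\bg'\bc\ge0$ on $\cC$, with equality exactly on $F$.

Use the system of Appendix~\ref{app:digits} with $N=\lfloor m/(2t)\rfloor$ and $\kappa=\min\{t,n_F-1\}$. Take all weights to be zero and drop $\lambda$. This leaves $2t$ variables, of which $2t-\kappa-1$ are hidden. Call $\min\{2t-\kappa-1,\,n-n_F\}$ of the hidden variables \emph{external}, and the remaining hidden variables \emph{penalized}.

At most $\nu$ variables are penalized. Indeed, if $\kappa=n_F-1$, there are $2t-n_F\le n-n_F$ hidden variables, and none is penalized. If $\kappa=t$, there are $t-1\le\min\{k+\nu,n-2\}$ hidden variables, while $n-n_F=\min\{k,n-2\}$.

Moreover, at most $n_F$ variables are visible or penalized. Their number is $\kappa+1$ if none is penalized, and $2t-(n-n_F)$ otherwise.

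We can therefore assign linearly independent vectors $\bff_l\in\R^n$ to the variables $\xi_l$ so that the external ones are orthogonal to $F$ and the others lie in $\spn F$. Take $\bff_{\alpha_t}$ in the relative interior of $F$. Take the other visible vectors so short that $\bff_{\alpha_t}+\sum_{j\in J}z_j\bff_{\beta_j}$ is in the relative interior of $F$ for all $z_j\in[0,Z]$.

\emph{Step 2: the instance.} Let $M=\max_{i,\bd}\sigma_i(\bxi^{\bd})$. Let $\bxi^0$ be the point of Lemma~\ref{lem:digits}(4), and put $s_i=\sigma_i(\bxi^0)\ge M>0$. Let $\chi_{il}$ be the coefficient of $\xi_l$ in $\sigma_i$, and write $\chi_l(\by)=\sum_iy_i\chi_{il}$. For a large number $B$, define
\[
\ba_i=\sum_l\chi_{il}\bff_l-\frac{s_i}{B}\sum_{l\text{ penalized}}\bff_l,\qquad b_i=-s_i .
\]
There are at most $2tN\le m$ constraints. One observation is the origin, which is interior to $\bX$. For each penalized $l$, add an observation whose inner product is $B$ with $\bff_l$ and $0$ with the other assigned vectors. Its slack in row $i$ is $B\chi_{il}$. Thus, for $\by\ge\bzero$,
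\[
\Phi(\by)=\sum_iy_is_i+B\sum_{l\text{ penalized}}|\chi_l(\by)| .
\]
Choose $B$ greater than every $s_i$ and every $\|\bxi^0-\bxi^{\bd}\|_\infty$, and so large that $\bA'\by^{\bd}\in F$ for every $\bd$. The last requirement can be met by~\eqref{eq:identity} and Step~1.

\emph{Step 3: exposing $N^t$ costs.} Choose $\eta>0$ with $\eta\,\bg'\ba_i<M$ for all $i$. For each $\bd$, take a linear function on $\R^n$ that maps $\bff_l$ to $0$ for penalized $l$ and to $\xi^0_l-\xi^{\bd}_l$ for all other $l$. Subtract $\eta\,\bg'\bc$ from it, and call the result $\psi_{\bd}(\bc)$. Then
\[
\psi_{\bd}(\bA'\by)=\sum_iy_i\bigl(s_i-\sigma_i(\bxi^{\bd})\bigr)-\sum_{l\text{ penalized}}(\xi^0_l-\xi^{\bd}_l)\chi_l(\by)-\eta\,\bg'\bA'\by .
\]
For nonzero $\by\ge\bzero$ with $\bA'\by\in\cC$, it follows that
\begin{align*}
\Phi(\by)+\psi_{\bd}(\bA'\by)&\ge\sum_iy_i\bigl(2s_i-\sigma_i(\bxi^{\bd})-\eta\,\bg'\ba_i\bigr)>0,\\
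\Phi(\by)-\psi_{\bd}(\bA'\by)&\ge\sum_iy_i\sigma_i(\bxi^{\bd})+\sum_{l\text{ penalized}}\bigl(B-|\xi^0_l-\xi^{\bd}_l|\bigr)|\chi_l(\by)|+\eta\,\bg'\bA'\by\ge0 .
\end{align*}
Suppose that $\Phi(\by)=\psi_{\bd}(\bA'\by)$. The three nonnegative terms in the second line then vanish. The first shows that $\by$ uses only the digits of $\bd$. The second gives $\chi_l(\by)=0$ for penalized $l$. The third gives $\bA'\by\in F$, and hence $\chi_l(\by)=0$ for external $l$. So $\by$ is balanced, and it is a multiple of $\by^{\bd}$ by Lemma~\ref{lem:digits}(2). Conversely, equality holds at $\by^{\bd}$.

Consider the polytope $P=\{\bA'\by \mid \by\ge\bzero,\ \bA'\by\in\cC,\ \Phi(\by)\le1\}$. We have shown that $|\psi_{\bd}|\le1$ on $P$, with equality only at $\bc^{\bd}=\bA'\by^{\bd}/\Phi(\by^{\bd})$. Also $|\psi_{\bd}(\bc^{\tilde\bd})|<1$ for $\tilde\bd\ne\bd$, because $\by^{\tilde\bd}$ is not a multiple of $\by^{\bd}$. The $N^t$ pairs $\pm\bc^{\bd}$ are therefore distinct. For any norm, the optimal costs of $\GIO$ are the normalized maximizers of $\|\cdot\|_D$ over $P$.

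\emph{Step 4: the norms.} Let $\mathcal B$ be the convex hull of $P$, $-P$ and a ball about the origin on which every $|\psi_{\bd}|$ is at most $1/2$. Let $\|\cdot\|_{\mathcal B}$ be the norm with unit ball $\mathcal B$. On $\mathcal B$, the function $|\psi_{\bd}|$ attains its maximum 1 only at $\pm\bc^{\bd}$. By compactness, there is $\theta\in(0,1)$ for which the sets $K_{\bd}=\{\bc\in\mathcal B \mid |\psi_{\bd}(\bc)|\ge\theta\}$ are pairwise disjoint. Define
\[
\|\bc\|_{\bd}=\max\bigl\{\|\bc\|_{\mathcal B},\ |\psi_{\bd}(\bc)|/\theta\bigr\}.
\]
If the dual norm is $\|\cdot\|_{\bd}$, the unique optimal cost is $\bc^{\bd}/\|\bc^{\bd}\|_1$. These costs are distinct, since all $\bc^{\bd}$ lie on the boundary of $\mathcal B$.

Compare the answer to one evaluation under the dual norms $\|\cdot\|_{\mathcal B}$ and $\|\cdot\|_{\bd}$. If $\bz/\|\bz\|_{\mathcal B}\notin K_{\bd}$, the two dual norms agree near $\bz$. They then have the same value and the same subdifferential at $\bz$, and so the same $\bv(\bz)$. For an evaluation of $\|\bz\|_L$, fix a maximizer of $\bc'\bz$ over $\mathcal B$. Unless it lies in $K_{\bd}$, it belongs to the smaller unit ball of $\|\cdot\|_{\bd}$, and again the answers agree. Thus each evaluation has a different answer for at most one $\bd$.

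Suppose that an algorithm always makes at most $T$ evaluations. Fix its random choices and run it with the dual norm $\|\cdot\|_{\mathcal B}$. For all but $T$ vectors $\bd$, its run with $\|\cdot\|_{\bd}$ is identical, and the common output is correct for at most one of them. So it succeeds for at most $T+1$ vectors $\bd$. Averaging over the random choices gives $T+1\ge N^t/2$.

Finally, if $n\ge2(k+\nu+1)$, then $n_F\ge t+1$ and $\kappa=t$. In this case $\by^{\bd}$ has exactly $t=k+\nu+1$ nonzero entries, as claimed after the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $N\ge2$. We use the system of Appendix~\ref{app:digits} with $\kappa=1$ and the given weights, so only $\alpha_t$ and $\beta_t$ are visible.

\emph{Step 1: isolating a plane.} We first find a rational subspace $\mathcal V$ of dimension at least $k-1$ such that $\cC\cap\mathcal V$ is two-dimensional. Write $\cC=\mathcal L+K$, where $\mathcal L=\ker\bG$ and $K=\cC\cap\mathcal L^\perp$ is pointed. If $\dim K\ge2$, choose a two-dimensional face $K\cap\bg^\perp$ of $K$, allowing $\bg=\bzero$, and let $\mathcal V=\mathcal L^\perp\cap\bg^\perp$. If $\dim K\le1$, let $\mathcal V$ be the sum of $\mathcal L^\perp$ and a subspace of $\mathcal L$ of dimension $2-\dim K$. These choices take polynomial time, by linear programming.

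Take linearly independent $\bc^0,\bc^1\in\cC\cap\mathcal V$. After adding one of $\bzero,\bc^1,\dots,n\bc^1$ to $\bc^0$, we have $c^0_i\ne0$ whenever $c^1_i\ne0$. Scale $\bc^1$ down so that $|c_i^1|\le|c_i^0|/2$ for all $i$. Since $\dim\mathcal V\ge2t+2$, we can extend the pair to linearly independent rational vectors $\bc^0,\bc^1,\bff_1,\dots,\bff_{2t}\in\mathcal V$. They have two properties:
\begin{enumerate}
\item[(a)] if a linear combination of them lies in $\cC$, then every $\bff_l$ has coefficient zero;
\item[(b)] $\bc^0+\tau\bc^1\in\cC\setminus\{\bzero\}$ for every $\tau\ge0$.
\end{enumerate}
In both parts of the theorem, the observation is the origin.

\emph{Step 2: approximating the norm by a parabola.} Let $1<p<\infty$ and $1/p+1/p^*=1$. Put $\phi(\tau)=\|\bc^0+\tau\bc^1\|_{p^*}$. Then
\[
\phi(\tau)=\phi(0)\bigl(\E(1+\tau R)^{p^*}\bigr)^{1/p^*}\qquad(0\le\tau\le1),
\]
where $R$ takes the value $c^1_i/c^0_i$ with probability $|c^0_i|^{p^*}/\phi(0)^{p^*}$. Since $|R|\le1/2$, on this interval we have $\phi(0)/2\le\phi\le2\phi(0)$ and $|\phi'''|\le C_p\phi(0)$, where $C_p$ depends only on $p$. Differentiating twice gives
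\[
\phi''(0)=(p^*-1)\,\phi(0)\Var R .
\]
The variable $R$ is not constant, because $\bc^0$ and $\bc^1$ are independent. Their entries have polynomial size, so $\log(1/\Var R)$ is polynomially bounded.

For $0<\eta\le1/Z$, the quadratic Taylor polynomial of $z\mapsto\phi(\eta z)$ has leading coefficient $\eta^2\phi''(0)/2$. Its error on $[0,Z]$ is at most $C_p\phi(0)\eta^3Z^3/6$. Let $\delta=1/(2W)$. A sufficiently small rational $\eta$ of polynomial size makes this error less than $\delta/12$ times the leading coefficient. Round the coefficients to polynomially many bits, and then lower the constant term by $\delta/2$ times the leading coefficient. The result is a rational quadratic $\pi(z)=\pi_0+\pi_1z+\pi_2z^2$ with $\pi_2>0$ such that, for $0\le z\le Z$,
\begin{equation}\label{eq:parabola}
\tfrac13\delta\pi_2\le\phi(\eta z)-\pi(z)\le\tfrac23\delta\pi_2,\qquad \pi(z)\ge\pi_2(Z^2+t).
\end{equation}
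The last inequality also holds for small $\eta$ of polynomial size, because $\phi\ge\phi(0)/2$ and $\pi_2=O(\eta^2\phi(0))$.

\emph{Step 3: part 1.} Define $\bX$ by the inequalities $\pi_2\sigma_i\ge0$ after the substitution
\begin{gather*}
\alpha_t=\frac{\pi_0+\bx'\bc^0}{\pi_2},\qquad \beta_t=\frac{\pi_1+\eta\,\bx'\bc^1}{\pi_2},\qquad \lambda=\bx'\bff_{2t-1},\\
\alpha_j=j+\bx'\bff_{2j-1},\qquad \beta_j=\bx'\bff_{2j}\qquad(j<t).
\end{gather*}
At the origin every $\sigma_i$ is at least 1. For stages $j<t$ this is Lemma~\ref{lem:digits}(4). For stage $t$ it follows from~\eqref{eq:parabola}, since $\sigma_{t,d,u}=\pi(u+3dh_t)/\pi_2-u^2-(t-1)$.

By (a), (b) and~\eqref{eq:identity}, a vector $\by\ge\bzero$ has $\bA'\by\in\cC\setminus\{\bzero\}$ exactly when it is nonzero and balanced. Scale it to mass 1 and write $z=z_t$. Identity~\eqref{eq:identity} gives $\bA'\by=\bc^0+\eta z\bc^1$ and
\[
\frac{\Phi(\by)}{\|\bA'\by\|_{p^*}}=\frac{\pi(z)+\pi_2\Gamma}{\phi(\eta z)} .
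\]
Let $\gamma=\delta\pi_2/(6\|\bc^0\|_1)$. In the solvable case some $\by$ has $\Gamma=0$, and its ratio is at most $1-\gamma$ by~\eqref{eq:parabola}. Otherwise every $\by$ has $\Gamma\ge\delta$, and every ratio is at least $1+\gamma$.

\emph{Step 4: part 2.} For a large integer $M$, substitute instead
\begin{gather*}
\alpha_t=t+M\bx'\bc^0,\qquad \beta_t=M\bx'\bc^1,\qquad \lambda=M\bx'\bff_{2t-1},\\
\alpha_j=j+M\bx'\bff_{2j-1},\qquad \beta_j=M\bx'\bff_{2j}\qquad(j<t).
\end{gather*}
Define $\bX$ by the inequalities $\sigma_i\ge0$ together with
\begin{equation}\label{eq:check}
\sigma_{j,d,u}+\sigma_{j,\tilde d,\tilde u}+\bx'\bff_{2t}\ge1\qquad(1\le j\le t,\ \ d<\tilde d,\ \ u,\tilde u\in\mathcal U_j).
\end{equation}
There are at most $2tN^2$ inequalities, and the origin satisfies all of them strictly.

Suppose that $w(\bd)=0$. By linear independence, there is a point $\bx$ that gives $\bxi=\bxi^{\bd}$ and $\bx'\bff_{2t}=0$. By Lemma~\ref{lem:digits}(3) we may take $\|\bx\|_1\le C_0/M$, where $C_0$ is computable in polynomial time and does not depend on $\bd$ or $M$. The same part of the lemma shows that $\bx\in\bX$, and that the rows in the support of $\by^{\bd}$ are tight at $\bx$. The cost $\bA'\by^{\bd}$ is admissible by (b). So the value is at most $\gamma=C_0/M$.

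Suppose now that the instance is not solvable. Take any feasible solution $(\by,\bc,\beps)$ of $\GIOP$, and let $\bx=-\beps$. The coefficient of $\bff_{2t}$ in $\bc$ is the sum of the multipliers of~\eqref{eq:check}, so these multipliers vanish by (a). Again by (a), the remaining multipliers form a nonzero balanced vector, which is supported on rows tight at $\bx$. If $\bx'\bff_{2t}<1$, then~\eqref{eq:check} allows only one digit at each stage to have a tight row. This contradicts Lemma~\ref{lem:digits}(2). Hence $\bx'\bff_{2t}\ge1$, and so $\|\bx\|_p\ge1/\|\bff_{2t}\|_1$. Choosing $M>\Lambda C_0\|\bff_{2t}\|_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
1. \textsc{Subset Sum} is the case $N=2$ of $t$-\textsc{Sum}: use one list $\{0,w\}$ for each item $w$, and one list containing the negated target twice. Both families of cones have $k=n$. Apply Theorem~\ref{thm:hard} with $n=2t+3$ and $\Lambda=2^{\lceil n^a\rceil}$.

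2. If $k$ is bounded, the candidates can be listed in polynomial time, and Theorem~\ref{thm:closed} or Proposition~\ref{prop:primal} applies. A cone of dimension at most one needs at most two linear programs and, for $\GIOP$, two projections onto a face.

Conversely, suppose that $k$ is unbounded over the members of dimension at least two. Detecting a clique of size $h$ reduces to $t$-\textsc{Sum} with $t=h+\binom h2$ by a standard encoding (cf.\ \citealp{Abboud14}). Number the vertices $1,\dots,B-1$, and reserve one base-$B$ position for each ordered pair $(a,b)$ of distinct elements of $\{1,\dots,h\}$.
\begin{itemize}
\item The list for $a$ contains, for each vertex $v$, the number with $v$ in all positions $(a,b)$.
\item The list for a pair $a<b$ contains, for each ordered edge $(v,\tilde v)$, the negative of the number with $v$ in position $(a,b)$ and $\tilde v$ in position $(b,a)$.
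\end{itemize}
Repeat entries to make the lists equally long. A selection sums to zero exactly when the chosen edges join the chosen vertices. Now enumerate the family until it produces a cone with $\dim\cC\ge2$ and $k(\cC)\ge2t+3$. This takes time depending only on $h$. By Theorem~\ref{thm:hard}, a polynomial algorithm for the family would give $\mathrm{FPT}=\mathrm W[1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We treat any split $t=k+\nu+1\ge2$, which covers both settings. Take a graph whose vertices are partitioned into nonempty classes $V_0,\dots,V_{t-1}$. Deciding whether it has an independent set with one vertex from each class is NP-hard, and W[1]-hard in $t$ \citep{Cygan15}.

Orient the edges, and let $\bw_i$ be the signed incidence vector of vertex $i$. Append private coordinates equal to 1 so that each $\bw_i$ has exactly $\Delta$ nonzero entries, where $\Delta$ is the maximum degree plus one. Let $p^*<\infty$ be the dual exponent. A transversal $S$ that spans $e(S)$ edges satisfies
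\[
\Bigl\|\sum_{i\in S}\bw_i\Bigr\|_{p^*}^{p^*}=t\Delta-2e(S).
\]
Let $\omega\in[1,t\Delta]$ be the largest of these norms. It equals $(t\Delta)^{1/p^*}$ if an independent transversal exists, and is smaller by at least $2/(p^*t\Delta)$ otherwise.

For $1\le j<t$, let $\chi_{ij}$ equal $1$ if $i\in V_j$, $-1$ if $i\in V_0$, and $0$ otherwise. For $B\ge t(2\Delta+1)$, define
\[
\ba_i=\bigl(\bw_i,\ (\chi_{ij})_{j\le k},\ (\chi_{ij}-1/B)_{j>k}\bigr),\qquad b_i=-1 .
\]
The cone $\cC$ sets the $k$ coordinates of the middle block to zero. The observations are the origin and $B$ times each unit vector of the last block. The latter have slacks $B\chi_{ij}$ and are infeasible.

For $\by\ge\bzero$, let $Y_j=\sum_{i\in V_j}y_i$, $Y=\sum_jY_j$ and $D=\sum_j|Y_j-Y_0|$. The condition $\bA'\by\in\cC$ says that $Y_j=Y_0$ for $j\le k$, and then $\Phi(\by)=Y+BD$. Write
\[
\sum_iy_i\bw_i=\sum_jY_j\bar\bw_j=Y_0\sum_j\bar\bw_j+\sum_j(Y_j-Y_0)\bar\bw_j,
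\]
where $\bar\bw_j$ is in the convex hull of the vectors of class $j$. The norm of this vector is at most $Y_0\omega+D\Delta$, and $tY_0\le Y+D$. The last block of $\bA'\by$ has norm at most $D+\nu Y/B$. Hence
\[
\|\bA'\by\|_{p^*}\le\Bigl(\frac\omega t+\frac\nu B\Bigr)Y+(2\Delta+1)D\le\Bigl(\frac\omega t+\frac\nu B\Bigr)\Phi(\by).
\]
The indicator vector of a best transversal has ratio at most $t/\omega$. The optimal value $z^*$ therefore satisfies $\omega\le t/z^*\le\omega+t\nu/B$. For polynomially large $B$, an approximation of $z^*$ decides whether an independent transversal exists.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Each $e_l$ is affine and nonnegative on $\bX$, so $\rho_\cC\in[0,1]$. Let $\bar e$ be their average. For $\alpha<1$, the sublevel set $\{\rho_\cC\le\alpha\}$ consists of the points of $\bX$ with $\bar e>0$ and $e_l\ge(1-\alpha)\bar e$ for all $l$. It is therefore convex. For $\alpha\ge1$ it is all of $\bX$. Finally, $\rho_\cC(\bx)=1$ exactly when $\GIO$ has value zero. By linear programming duality, this holds exactly when $\bx$ is optimal for a nonzero cost in $\cC$.
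\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Abboud et~al.(2014)]{Abboud14}
Abboud, A., K. Lewi, R. Williams. 2014. Losing weight by gaining edges. \emph{Proc. ESA 2014}, 1--12.

\bibitem[Ahmadi et~al.(2026)]{Ahmadi26}
Ahmadi, F., F. Ganjkhanloo, K. Ghobadi. 2026. Pooled inverse optimization: Learning the unique optimal decision from repeated observations. arXiv:2603.17033.

\bibitem[Ahuja and Orlin(2001)]{Ahuja01}
Ahuja, R. K., J. B. Orlin. 2001. Inverse optimization. \emph{Oper. Res.} 49(5) 771--783.

\bibitem[Amenta and Ziegler(1999)]{Amenta99}
Amenta, N., G. M. Ziegler. 1999. Deformed products and maximal shadows of polytopes. \emph{Contemp. Math.} 223 57--90.

\bibitem[Aswani et~al.(2018)]{Aswani18}
Aswani, A., Z.-J. M. Shen, A. Siddiq. 2018. Inverse optimization with noisy data. \emph{Oper. Res.} 66(3) 870--892.

\bibitem[Babier et~al.(2021)]{Babier21}
Babier, A., T. C. Y. Chan, T. Lee, R. Mahmood, D. Terekhov. 2021. An ensemble learning framework for model fitting and evaluation in inverse linear optimization. \emph{INFORMS J. Optim.} 3(2) 119--138. arXiv:1804.04576.

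\bibitem[Ben-Tal and Nemirovski(2001)]{BenTal01}
Ben-Tal, A., A. Nemirovski. 2001. On polyhedral approximations of the second-order cone. \emph{Math. Oper. Res.} 26(2) 193--205.

\bibitem[Brieden et~al.(2001)]{Brieden01}
Brieden, A., P. Gritzmann, R. Kannan, V. Klee, L. Lov\'asz, M. Simonovits. 2001. Deterministic and randomized polynomial-time approximation of radii. \emph{Mathematika} 48 63--105.

\bibitem[Buchheim and Duer(2025)]{Buchheim25}
Buchheim, C., L. T. Duer. 2025. On the feasibility of generalized inverse linear programs. arXiv:2511.04549.

\bibitem[Chan et~al.(2019)]{Chan19}
Chan, T. C. Y., T. Lee, D. Terekhov. 2019. Inverse optimization: Closed-form solutions, geometry, and goodness of fit. \emph{Management Sci.} 65(3) 1115--1135. arXiv:1511.04650.

\bibitem[Chan et~al.(2025)]{Chan25}
Chan, T. C. Y., R. Mahmood, I. Y. Zhu. 2025. Inverse optimization: Theory and applications. \emph{Oper. Res.} 73(2). arXiv:2109.03920.

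\bibitem[Cygan et~al.(2015)]{Cygan15}
Cygan, M., F. V. Fomin, {\L}. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. 2015. \emph{Parameterized Algorithms}. Springer.

\bibitem[Disser and Skutella(2019)]{Disser19}
Disser, Y., M. Skutella. 2019. The simplex algorithm is NP-mighty. \emph{ACM Trans. Algorithms} 15(1), Article 5.

\bibitem[Fischer(2026)]{Fischer26}
Fischer, N. 2026. The hyperclique hypothesis is false. arXiv:2611.03880.

\bibitem[Kaibel and Pashkovich(2011)]{Kaibel11}
Kaibel, V., K. Pashkovich. 2011. Constructing extended formulations from reflection relations. \emph{Proc. IPCO 2011}, 287--300.

\bibitem[Knauer et~al.(2015)]{Knauer15}
Knauer, C., S. K\"onig, D. Werner. 2015. Fixed-parameter complexity and approximability of norm maximization. \emph{Discrete Comput. Geom.} 53. arXiv:1307.6414.

\bibitem[Mangasarian(1999)]{Mangasarian99}
Mangasarian, O. L. 1999. Arbitrary-norm separating plane. \emph{Oper. Res. Lett.} 24 15--23.

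\bibitem[Mangasarian and Shiau(1986)]{Mangasarian86}
Mangasarian, O. L., T.-H. Shiau. 1986. A variable-complexity norm maximization problem. \emph{SIAM J. Algebraic Discrete Methods} 7(3) 455--461.

\bibitem[McMullen(1970)]{McMullen70}
McMullen, P. 1970. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17 179--184.

\bibitem[Pardalos and Vavasis(1991)]{Pardalos91}
Pardalos, P. M., S. A. Vavasis. 1991. Quadratic programming with one negative eigenvalue is NP-hard. \emph{J. Global Optim.} 1 15--22.

\bibitem[Sugishita and Carvalho(2025)]{Sugishita25}
Sugishita, N., M. Carvalho. 2025. Complexity of bilevel linear and bilevel pricing problems with a single upper-level variable. arXiv:2510.21126.

\end{thebibliography}

\end{document}
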